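# Discrete sets in strong ordered abelian groups are finite unions of generalized arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolich and Goodrick proved that a unary discrete set definable in a strong Archimedean ordered group is a finite union of points and arithmetic progressions. We prove a structure theorem that needs neither the Archimedean property nor a bound on the burden, and that holds in all dimensions. It covers every discrete set definable in a strong definably complete ordered group. We deduce that these sets are strongly dependent, and we compute their dp-rank. In particular, every strong, definably complete, discretely ordered group is NIP. We also disprove a conjecture of Dolich and Goodrick on gaps.

## 1. Introduction

Throughout, $\mathcal R=(R,+,<,\dots)$ is an expansion of a nontrivial ordered abelian group whose theory is *strong*: it has no inp-pattern of infinite depth in finitely many variables. "Definable" allows parameters.

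### Previous results

Dolich and Goodrick [DG1, Theorem 2.18] proved that if $R$ is Archimedean, then every definable discrete subset of $R$ is a finite union of points and arithmetic progressions with commensurable differences. Building on this, Walsberg [W2] classified the strongly dependent expansions of $(\mathbb R,+,<)$ by closed sets. Andújar Guerrero [AG] extended that classification to strong expansions.

For non-Archimedean groups, the best arithmetic structure results I know assume definable completeness and a bound on the rank.

* If the burden is at most $n$, then passing $n$ times from a discrete set to its set of gaps gives a finite set [DG2, Theorem 1.1].
* If the order is dense and the burden is $2$, then every definable discrete subset of $R$ is a finite union of points and sets with constant gap. It is definable in a structure $(R,+,<,G)\equiv(\mathbb R,+,<,\mathbb Z)$ [DG2, Theorem 1.3 and §3]. Fujita [F] studies this case further.
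* If the order is discrete and $\mathcal R$ is dp-minimal, then $\mathcal R$ is a pure $\mathbb Z$-group [W1].

### New results

A definable $D\subseteq R$ is *definably well-ordered* if each of its nonempty definable subsets has a least element. A set $X\subseteq R^n$ is *$D$-internal* if it is the image of a definable subset of some $D^k$ under a definable map. It is *enumerable* if it is $D$-internal for some definably well-ordered $D$.

A *progression* with *step* $d>0$ is a definably well-ordered set with least element $0$ in which every $t\ne0$ has immediate predecessor $t-d$. It may have nonstandard length.

Let $P_1,\dots,P_k$ be progressions with steps $d_1,\dots,d_k$. A definable map $P_1\times\dots\times P_k\to R^n$ is *affine* if, for each $i$, increasing the $i$th argument by $d_i$ always changes the value by the same vector, called the $i$th *slope*. A *$k$-dimensional generalized progression* is an injective affine image of a product of $k$ infinite progressions. For $k=0$ it is a point.

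**Theorem A.** *A definable set $X\subseteq R^n$ is enumerable if and only if it is a finite union of generalized progressions. Their steps and slopes are definable without parameters. If $\mathcal R$ is definably complete or Archimedean, then every definable discrete $X\subseteq R^n$ is enumerable.*

The theorem applies in particular to the graph of any definable function on an enumerable set.

**Theorem B.** *Every enumerable subset of $R^n$ is definable in $(R,+,<,P_1,\dots,P_m)$ for finitely many progressions $P_i\subseteq R$.*

**Theorem C.** *Let $\mathcal R$ be sufficiently saturated and let $X\neq\emptyset$ be enumerable. Then $X$ is strongly dependent. For $k\in\mathbb N$, the following are equivalent:*

1. *$X$ has dp-rank at least $k$;*
2. *$X$ has burden at least $k$;*
3. *$X$ contains a $k$-dimensional generalized progression.*

A *scale* is the Archimedean class of the step of an infinite progression in a saturated model.

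**Corollary D.** *Let $\mathcal R$ be strong, definably complete and discretely ordered. Then $\mathcal R$ is NIP, and it is interdefinable with an expansion of $(R,+,<)$ by progressions. Its dp-rank is the number of scales, as an element of $\mathbb N\cup\{\infty\}$. If $\mathcal R$ is inp-minimal, it is a pure $\mathbb Z$-group.*

Section 7 answers [DG2, Question 1.2] negatively, contrary to the conjecture made there.

The form of Theorem A is modelled on the Ginsburg–Spanier description of Presburger sets [GS]. Lemma 3.2 is a uniform version of [DG1, Lemma 2.10]. Lemma 4.2 adapts the periodicity argument of [DG1, §2.3], which is of Morse–Hedlund type [MH]. The idea of isolating the points where periodicity breaks appears in [W1]. The main new ingredients are a linearity lemma for arbitrary definable functions (Lemma 4.3) and the induction in Section 5, which works without finite rank.

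## 2. Progressions

Unless stated otherwise, $\mathcal R$ is a monster model. Comparisons may take place in the divisible hull of $R$. We write $x\ll y$ if $n|x|<y$ for all $n\in\mathbb N$. For positive $x,y$, we write $x\asymp y$ if they lie in the same Archimedean class. The real standard part of a ratio is $\operatorname{st}(x/c)$. We put $P_{\le s}=P\cap[0,s]$ and define $P_{<s}$ similarly.

The following facts are proved by induction along the definable well-order.

**(P1)** A nonempty definable initial segment of a progression is a progression, and it has a maximum if it is proper. Of two progressions with the same step, one is an initial segment of the other. Hence the union of a definable family of progressions with step $d$ is a progression.

**(P2)** Let $P$ have step $d$ and let $s,t\in P$. Then $|s-t|\in P$. Also $s+t\in P$, unless $P$ has a maximum which $s+t$ exceeds. For $q\ge1$, the set $P^{(q)}=P\cap\{qs:s\in P\}$ is a progression with step $qd$. Each element of $P$ lies in exactly one *residue class* $rd+P^{(q)}$ with $0\le r<q$.

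**(P3)** Call an affine map $\lambda$ on $P$ *linear* if $\lambda(0)=0$. Then $\lambda(t)-\lambda(s)=\lambda(t-s)$ for $s\le t$. Linear maps with the same step and slope agree on their common domain. If $\lambda$ is $R$-valued with slope $v\ne0$, then it is strictly monotone, and $|\lambda|(P)$ is a progression with step $|v|$. Every affine map has the form $c+\sum\lambda_i(t_i)$ with the $\lambda_i$ linear. Consequently, compositions of affine maps are affine.

**(P4)** Let $U$ be definably well-ordered and let $d>0$. Call $t\in U$ *initial* if $t-d$ is not its immediate predecessor in $U$. Then $U$ is definably partitioned into *$d$-runs*, each consisting of an initial point and all subsequent points before the next initial point. Each run is a translate of a progression with step $d$. The run containing $t$ starts at the least $t_0\in U$ such that $(t_0,t]$ contains no initial point.

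Fix a finite parameter set $A$. A progression is *admissible* if it is an initial segment of an $A$-definable progression. A set is *good* if it is a finite union of injective affine images of products of admissible progressions. Splitting finite factors into points shows that a good set is a finite union of generalized progressions.

Good sets are closed under finite unions and products. If an affine map is injective on a good subset of its domain, then the image of that subset is good.

**Lemma 2.1.** *Let $(X_s)_{s\in R}$ be a definable family and let $d>0$. If $X_s$ is good for all $s\gg d$, then $X_{md}$ is good for some integer $m\ge1$.*

*Proof.* Fix finitely many $A$-definable progressions, together with formulas for initial segments and maps. The assertion that some choice of parameters in these formulas witnesses goodness of $X_s$ is first-order in $s$. There is only a small set of such data. By saturation, finitely many of these assertions cover the partial type $s\gg d$. They therefore cover $md$ for all large $m$. ∎

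The same first-order description shows that a good set definable over a model $M\supseteq A$ has a decomposition defined over $M$.

**Lemma 2.2.** *Let $P_1,\dots,P_k,Q$ be admissible, let $C=\prod P_i$, and let $\beta:C\to Q$ be affine. Then $\Sigma=\{(t,s)\in C\times Q:s\le\beta(t)\}$ is good.*

*Proof.* Write $\beta(t)=c+\sum\mu_i(t_i)$. If $\mu_i$ has negative slope, then $P_i$ has a maximum, because $c+\mu_i(P_i)\subseteq Q$ has a minimum. In that case substitute $\max P_i-t_i$ for $t_i$. We may thus assume that all slopes are nonnegative.

The partial sums $\beta_j(t)=c+\sum_{i\le j}\mu_i(t_i)$ lie in $Q$, and hence so do the $\mu_j(t_j)$. By (P2), $\Sigma$ is the union of $C\times Q_{\le c}$ and the sets
$$\{(t,\beta_{j-1}(t)+s):t\in C,\ s\in Q,\ s\le\mu_j(t_j)\}.$$
It therefore suffices to treat $\{(t,s)\in P\times Q:s\le\mu(t)\}$, where $\mu:P\to Q$ is linear.

If $\mu=0$, this set is $P\times\{0\}$. Otherwise let $v>0$ be the slope of $\mu$, and put $T=\{(t,t')\in P^2:t'<t\}$. The set is then the union of the graph of $\mu$ and the image of $T\times Q_{<v}$ under the injective affine map
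$$(t,t',r)\mapsto(t,\mu(t')+r).$$

It remains to show that $T$ is good. Let $d$ be the step of $P$. If $P$ has no maximum, then $T=\{(x+y+d,x):x,y\in P\}$.

If $\max P=L+d$, identify $(t,t')\in T$ with $(t',\,t-t'-d,\,L+d-t)$. These are exactly the triples in $P^3$ with sum $L$. Each has at least two entries in $H=\{x\in P:2x\le L\}$, and any two elements of $H$ extend to such a triple. So $T$ is a union of three injective affine images of $H^2$. ∎

## 3. First consequences of strength

For nonempty definable sets, write $Y\prec X$ if there are an infinite definable set $T$ and a definable finite-to-one map $Y\times T\to X$.

**Lemma 3.1.** *The relation $\prec$ is well-founded.*

*Proof.* Suppose that maps $X_{i+1}\times T_i\to X_i$ witness an infinite descending chain. Their compositions
$$F_i:X_{i+1}\times T_i\times\dots\times T_0\to X_0$$
have finite fibres. By saturation, the fibres of each $F_i$ have bounded size.

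Let $\varphi_i(x,t)$ say that $x$ has an $F_i$-preimage with $T_i$-coordinate $t$. As $t$ ranges over $T_i$, these formulas are $k_i$-inconsistent for some $k_i$. The point $F_i(y,t_i,\dots,t_0)$ satisfies $\varphi_j(x,t_j)$ for all $j\le i$. This gives an inp-pattern of infinite depth. ∎

A *gap* of $X\subseteq R$ is the difference of two consecutive elements. Gaps are counted with multiplicity. A pair $(\alpha,\beta)$ of positive elements is an *$m$-window* of $X$ if there are $x<x'$ in $X$ such that $x'-x\le\beta$ and $X\cap[x,x']$ is a finite set with at least $m$ gaps $\ge\alpha$.

**Lemma 3.2.** *For every definable family of subsets of $R$ there is $m$ with the following property. There are no $m$-windows $(\alpha_1,\beta_1),\dots,(\alpha_m,\beta_m)$ of members of the family such that $2\beta_{i+1}<\alpha_i$ for all $i<m$.*

*Proof.* Given an $m$-window, we may increase $\alpha$ and decrease $\beta$ so that both lie in $R$. Take the left endpoints of the gaps $\ge\alpha$ in $[x,x']$ and translate them by $-x$. This gives a subset of $[0,\beta]$ with at least $m$ points at mutual distances $\ge\alpha$. All these sets belong to one definable family.

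If the lemma fails, compactness gives infinite definable sets $F_i\subseteq[0,\beta_i]$ for $i\in\mathbb N$, with mutual distances $\ge\alpha_i>2\beta_{i+1}$. Addition maps $[0,2\beta_{i+1}]\times F_i$ injectively into $[0,2\beta_i]$. This contradicts Lemma 3.1. ∎

Whenever we apply this lemma, $m$ denotes the number it provides for the family in question. We often use the following consequence. For fixed $c>0$, a family cannot have $m$-windows $(\alpha c,\beta c)$ with $\alpha,\beta\in\mathbb Q_{>0}$ and $\alpha$ arbitrarily large. Nor can it have such windows with $\beta$ arbitrarily small.

**Lemma 3.3.** *The step of an infinite progression is $\emptyset$-definable. So is the slope of any linear map on it.*

*Proof.* The second statement follows from the first by (P3). Suppose that a step $d$ is not $\emptyset$-definable. Since $R$ is ordered, $d$ is not algebraic, so there is an indiscernible sequence $d_0<d_1<\cdots$ of conjugates of $d$. These are steps of infinite progressions $P_i$ belonging to one definable family.

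If $d_0\ll d_1$, the windows $(d_i,md_i)$ contradict Lemma 3.2. Otherwise all $d_i$ lie in $[d_0,Kd_0]$ for one integer $K$. Indiscernibility then forces $\delta=d_j-d_i\ll d_i$ for all $i<j$. Hence, for every $m$,
$$\{0,\delta,\dots,m\delta\}=\{y-x:\ x\in P_i,\ x\le md_i,\ y\in P_j,\ 0\le y-x<d_i\}.$$
These sets belong to one definable family, which therefore has the $m$-window $(\delta,m\delta)$ for every such difference $\delta$.

Among any $N^r+1$ points of $R$, some $N^{r-1}+1$ consecutive points have diameter at most $1/N$ of the total. Iterating with $N=2m+1$ gives differences $\delta_1,\dots,\delta_m$ with $2m\delta_{l+1}<\delta_l$. This contradicts Lemma 3.2. ∎

Reducts of strong structures are strong. Thus Lemma 3.3 also applies in any reduct that contains $+,<$ and defines the progression.

**Lemma 3.4.** *Let $\mathcal R$ be definably complete or Archimedean, and not necessarily saturated. Then every definable discrete $X\subseteq R^n$ is enumerable.*

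*Proof.* If the order is discrete, then $R_{\ge0}$ is definably well-ordered and every definable set is internal to it. So assume that the order is dense.

Use the maximum norm. Let $X_{\varepsilon,r}$ consist of the points of $X$ of norm at most $r$ that are at distance at least $\varepsilon$ from all other points of $X$. Let $E_{\varepsilon,r}$ be the set of absolute values of their coordinates.

In the Archimedean case, $E_{\varepsilon,r}$ is finite. In the definably complete case, continuous definable images of closed bounded definable sets are closed and bounded [M, §1]. Every definable subset of $X_{\varepsilon,r}$ is closed and bounded, so the same holds for $E_{\varepsilon,r}$. In both cases $E_{\varepsilon,r}$ is definably well-ordered.

Let $E$ be the directed union of the $E_{\varepsilon,r}$. Suppose that an interval of length $\beta$ contains $m+1$ points of $E$. Then it contains $m+1$ points of some $E_{\varepsilon,r}$, and the first $m+1$ of them give an $m$-window $(\alpha,\beta)$ with $\alpha\in R$. By Lemma 3.2, this cannot happen for every $\beta>0$.

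So for some $\beta>0$, every interval of length $\beta$ contains at most $m$ points of $E$. Under either hypothesis, $D=E\cup\{0\}$ is therefore definably well-ordered. Finally, $X\subseteq(D-D)^n$. ∎

## 4. Local linearity

A *ray* is a sequence $x_0<x_1<\cdots$ consisting of the first $\omega$ elements of a definable set $X\subseteq R$. Write $g_n=x_{n+1}-x_n$. The ray is *regular* if there are $c>0$ and $K\in\mathbb N$ with $c\le g_n\le Kc$ for all $n$.

**Lemma 4.1.** *For every ray there is $c>0$ such that, whenever $c'\le c$ and $c'\asymp c$, the terms $x_n$ with $g_n\ge c'$ eventually form a regular ray with gaps $\asymp c$.*

*Proof.* Every tail of $(g_n)$ has a term of largest Archimedean class. Otherwise choose $n_0$ in an offending tail, and let $n_{i+1}$ be the first index after $n_i$ with $g_{n_{i+1}}\gg g_{n_i}$. The stretch from $x_{n_i}$ to $x_{n_{i+m}+1}$ gives an $m$-window $(g_{n_i},\beta)$ with $\beta\asymp g_{n_{i+m}}$. These windows contradict Lemma 3.2.

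The largest classes of the tails eventually stabilize. Otherwise there are $n_0<n_1<\cdots$ with $g_n\ll g_{n_i}$ for all $n>n_i$. The corresponding stretches give windows $(g_{n_{i+m}},\beta)$ with $\beta\asymp g_{n_i}$, again a contradiction.

After deleting finitely many terms, we therefore have $e>0$ such that $\gamma_n=\operatorname{st}(g_n/e)$ is always finite and is infinitely often positive. Call $g_n$ *large* if $\gamma_n>0$.

The $\gamma_n$ are bounded, since otherwise there would be $m$-windows $(\alpha e,\beta e)$ with $\alpha,\beta$ rational and $\alpha$ arbitrarily large. Also, there is a rational $\varepsilon>0$ such that among any $m$ successive large gaps, one exceeds $\varepsilon e$. Otherwise there would be such windows with $\beta$ arbitrarily small.

Take $c=\varepsilon e$. The selected terms eventually have successive distances between $c'$ and a fixed integer multiple of $e$. They form a ray because the selection condition is definable. ∎

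**Lemma 4.2.** *Let $(x_n)$ be a regular ray with $c\le g_n\le Kc$, and put $\gamma_n=\operatorname{st}(g_n/c)$. Let $(Y_b)$ be a definable family of subsets of $R$, with traces $I_b=\{n:x_n\in Y_b\}$.*

*(a) There is $N$ such that every $I_b$ has fewer than $N$ gaps greater than $N$.*

*(b) There is $q\ge1$ such that $(\gamma_n)$ and every $I_b$ are eventually $q$-periodic.*

*Proof.* If (a) fails, the family $(X\cap Y_b)$ has $m$-windows $(Nc,N'c)$ with $N,N'\in\mathbb N$ and $N$ arbitrarily large.

For (b), we first show that $(\gamma_n)$ takes finitely many values. The finite sets $\{g_0,\dots,g_n\}$ belong to one definable family. If there were infinitely many values, arbitrarily short real intervals would contain $m+1$ of them. This family would then have $m$-windows $(\alpha c,\beta c)$ with $\alpha,\beta$ positive rationals and $\beta$ arbitrarily small.

Fix a positive rational $\varepsilon<1$ smaller than every distance between distinct values of $\gamma_n$. For each $b$, consider the infinite word over a finite alphabet whose $n$th letter records $\gamma_n$ and whether $n\in I_b$. Let $g(u)$ be the gap of $X$ following $u$.

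The factor in positions $i,\dots,i+l-1$ occurs at position $j$ exactly when the following holds. For every $u\in X\cap[x_i,x_{i+l})$ there is $u'\in X$ with
$$|(u'-x_j)-(u-x_i)|<\varepsilon c,\qquad |g(u')-g(u)|<\varepsilon c,\qquad u'\in Y_b\Leftrightarrow u\in Y_b.$$
The forward implication is clear. For the converse, suppose that the first $r$ letters agree and take $u=x_{i+r}$. The first condition forces $u'=x_{j+r}$, and the other two give agreement of the next letter.

Thus the occurrence sets of all factors of all these words are traces of one definable family. Take $N$ from (a) for this family. Call a factor *recurrent* if it occurs infinitely often. A recurrent factor starts somewhere in every sufficiently late block of $N$ positions. Hence each word has at most $N$ recurrent factors of each length.

The number of recurrent factors is nondecreasing in the length. So for some $l\ge1$, every recurrent factor of length $l$ has a unique recurrent extension by one letter to the right. Eventually all factors of length $l+1$ that occur are recurrent. From then on, each factor of length $l$ determines the next, so the word has an eventual period at most $N$. Take $q=N!$. ∎

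**Lemma 4.3.** *Let $(x_n)$ be a regular ray and let $(f_b)$ be a definable family of functions $R\to R^k$. There is $q\ge1$ such that, for every $b$, the sequence $f_b(x_{n+q})-f_b(x_n)$ is eventually $q$-periodic.*

*Proof.* The conclusion passes from $q$ to its multiples, so we may assume that $k=1$. By Lemma 4.2 we may also assume that $(\gamma_n)$ is periodic, with least period $p$. The block $\gamma_n,\dots,\gamma_{n+p-1}$ determines $n$ modulo $p$, and this block can be recognized definably from $x_n$. So each residue class modulo $p$ is a regular ray. Treating these rays separately, we may assume that $\gamma_n$ is constant.

Now $x_{i+j}$ is the unique point of $X$ at distance less than $c/2$ from $x_i+x_j-x_0$. Thus addition of indices is the restriction of a definable function.

Write $F(n)=f_b(x_n)$ and $\Delta_jF(n)=F(n+j)-F(n)$. As $b$ and $j$ vary, the sets on which $\Delta_j^2F$ or $\Delta_j^3F$ has a given sign are traces of one definable family. Let $q$ be the common eventual period from Lemma 4.2(b), and take $j=q$.

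Fix $b$ and a sufficiently large $n_0$ in a given residue class modulo $q$. Put $u_i=F(n_0+iq)$. Then the sequence
$$\delta_i=u_{i+2}-2u_{i+1}+u_i$$
has constant sign and is monotone. We must show that it is zero. Suppose not, and assume by symmetry that $\delta_i>0$.

The finite sets $\{u_{i+r}-u_i:i_0\le i\le i_1\}$, for $r\ge1$ and $i_0\le i_1$, belong to one definable family. Their gaps are the sums $\delta_i+\dots+\delta_{i+r-1}$.

If some tail of $(\delta_i)$ lies in an interval $[\delta,K'\delta]$ with $K'\in\mathbb N$, this family has the $m$-windows $(r\delta,mrK'\delta)$ for all $r$. This contradicts Lemma 3.2.

Otherwise, beyond each index, the monotone sequence $(\delta_i)$ grows or shrinks by more than any prescribed integer factor. Taking $r=1$, we get the windows
$$\bigl(\min(\delta_i,\delta_{i+m}),\ m\max(\delta_i,\delta_{i+m})\bigr),$$
which again contradict Lemma 3.2. ∎

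The next lemma extracts a progression from a ray by a recipe that needs no new parameters. Write $S_U$ for the successor function of a definably well-ordered set $U$. Given such a set $T$, positive elements $c,e$ and positive integers $q,r$, put
$$T^1=\{t\in T:S_T(t)-t\ge c\},\qquad T^2=\{t\in T^1:S_{T^1}^q(t)=t+e\}.$$
For $t\in T^2$, let $\chi(t)=(S^j_{T^2}(t)-t)_{1\le j\le r}$ whenever this is defined.

**Lemma 4.4.** *Suppose that $T$ is definable with parameters in a sublanguage $L_0\supseteq\{+,<\}$. Let $(x_n)$ be a ray of consecutive elements of $T$. There are $q,r,j\ge1$, a positive $d\in\operatorname{dcl}_{L_0}(\emptyset)$, and positive rational multiples $c,e$ of elements of $\operatorname{dcl}_{L_0}(\emptyset)$ such that*
$$x_j,\ x_j+d,\ x_j+2d,\ \dots$$
*are consecutive elements of a fibre of $\chi$.*

*Proof.* First take $c$ from Lemma 4.1. The terms in $T^1$ eventually form a regular ray $(y_i)$. By Lemma 4.3, there is $q$ such that $y_{i+q}-y_i$ is eventually $q$-periodic. Let $e$ be one of its recurring values.

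The terms in $T^2$ are eventually the $y_i$ with $i$ in certain residue classes modulo $q$. They form a ray $(z_i)$ on which translation by $e$ eventually acts as a shift of the index. Its gaps are therefore eventually periodic.

Let $r$ be the least eventual period, and let $d=z_{i+r}-z_i$ for large $i$. Then $e$ is an integer multiple of $d$, and $d\asymp c$. For large $i,i'$, we have $\chi(z_i)=\chi(z_{i'})$ exactly when $i\equiv i'\pmod r$. This gives the required consecutive elements.

They lie in an infinite $d$-run of the fibre, so $d\in\operatorname{dcl}_{L_0}(\emptyset)$ by Lemma 3.3. To obtain the condition on $c$, repeat the construction with $c$ replaced by $d/N$, where $N\in\mathbb N$ is large enough that $d/N\le c$. ∎

## 5. Proof of Theorem A

Fix a definably well-ordered set $D$, defined over the finite set $A$. Call a $D$-internal set $Y$ *tame* if $f(W)$ is good for every definable $W\subseteq Y$ and every definable $f:W\to R^n$. Finite sets are tame, and so are definable subsets and images of tame sets. We will show that every $D$-internal set is tame.

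The lexicographic order is a definable well-order of $D^k$. Hence definable surjections from $D$-internal sets have definable sections. In particular, every $D$-internal set is in definable bijection with a subset of some $D^k$, and it suffices to test tameness with injective $f$.

**Lemma 5.1.** *Let $P$ be an $A$-definable progression with step $d$. Let $Y\subseteq B\times P$ be nonempty and $D$-internal. Suppose that all fibres $Y_b$ are initial segments of $P$ containing a fixed $s_0\gg d$. If every $D$-internal $Z\prec Y$ is tame, then $Y$ is tame.*

*Proof.* For $w=(b,t)$, write $w+s=(b,t+s)$. A *line* is a set $w+\mathbb Zd$. Call a definable $Z\subseteq Y$ *sparse* if it meets each line in a finite set.

*Step 1: sparse sets are tame.* Let $Z\neq\emptyset$ be sparse. Apply Lemma 4.2(a) to the ray $(nd)$ and the sets $\{s:w+s\in Z\}$. It gives $N$ such that, on each line, $Z$ has fewer than $N$ gaps greater than $Nd$.

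By saturation and sparseness, there is also a bound on the length of an increasing sequence of points of $Z$ on one line with successive distances at most $Nd$. So $Z$ has at most $N'$ points on each line, for some fixed $N'$.

Saturation now gives $s_1\in P$ with $d\ll s_1\le s_0$ such that every fibre $Z_b$ has at most $N'$ points in every interval of length $2s_1$. The map
$$Z\times P_{\le s_1}\to Y,\qquad((b,t),s)\mapsto(b,|t-s|)$$
is finite-to-one. So $Z\prec Y$, and $Z$ is tame.

*Step 2: finitely many slopes.* Let $W\subseteq Y$ be definable and let $f:W\to R^n$ be definable and injective. Apply Lemmas 4.2(b) and 4.3 to the ray $(nd)$, the sets $\{s:w\pm s\in W\}$, and the functions $s\mapsto f(w\pm s)$ extended by zero. Let $q$ work for all of them, and put $e=qd$. After splitting $W$ into $q$ parts, we may assume that its last coordinates lie in one residue class of $P$ modulo $e$.

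Let $V$ be the set of $v\in R^n$ such that, for every $m$, some $w$ satisfies
$$w+je\in W\quad\text{and}\quad f(w+je)=f(w)+jv\qquad(0\le j\le m).$$
For $v\in V$, saturation gives one $w$ that works for all $m$. Then $s\mapsto f(w+s)-f(w)$ is linear with slope $v$ on an infinite definable initial segment of $P^{(q)}$. By Lemma 3.3, $V\subseteq\operatorname{dcl}(\emptyset)^n$. Being type-definable and small, $V$ is finite.

For $v\in V$, put
$$W_v=\{w\in W:w+e\in W,\ f(w+e)-f(w)=v\},\qquad Z_v=\{w\in W_v:w-e\notin W_v\}.$$
By the choice of $q$, each sequence $(w+je)_{j\in\mathbb N}$ or $(w-je)_{j\in\mathbb N}$ eventually stays outside $W$ or inside a single $W_v$. So $W\setminus\bigcup_vW_v$ and all the $Z_v$ are sparse, and hence tame. It remains to show that each nonempty $f(W_v)$ is good.

*Step 3: recovering the runs.* By (P4), $W_v$ is a disjoint union of runs $z+I_z$ for $z\in Z_v$, where each $I_z$ is an initial segment of $P^{(q)}$. By (P3), the maps $s\mapsto f(z+s)-f(z)$ are restrictions of one linear map $\lambda$ on the admissible progression $Q=\bigcup_zI_z$.

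If $I_z\ne Q$, then $I_z$ has a maximum. Since $Z_v$ is tame, the set
$$\{(f(z),\max I_z):z\in Z_v,\ I_z\ne Q\}$$
is good. Let $(\alpha,\beta):C\to R^n\times Q$ be one of the injective affine maps in a decomposition of it.

The affine map $(t,s)\mapsto\alpha(t)+\lambda(s)$ is injective on $\{(t,s)\in C\times Q:s\le\beta(t)\}$, because $f$ is injective and the runs are disjoint. The image of that set is good by Lemma 2.2. These images together form the image under $f$ of the runs with $I_z\ne Q$.

For the remaining runs, decompose the good set $\{f(z):I_z=Q\}$ and use the whole of $C\times Q$. ∎

**Proposition 5.2.** *Every $D$-internal set is tame.*

*Proof.* Otherwise, Lemma 3.1 gives a $\prec$-minimal non-tame $D$-internal set $X$. We may assume that $X\subseteq D^k$. Choose a definable $W_0\subseteq X$ and a definable map $f$ such that $f(W_0)$ is not good.

Choose a finite sublanguage $L_0\supseteq\{+,<\}$ and a finite parameter set $A_0$ over which $D$ and $X$ are $L_0$-definable. Call an object *basic* if it is $L_0$-definable over $A_0$. There are only countably many basic objects.

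A *negligible pair* consists of a basic family $(Y_s)_{s\in R}$ of subsets of $X$ and a basic $d>0$ such that $Y_s$ is tame for all $s\gg d$.

*Step 1: there is $a\in X$, lying in no finite basic set, such that for every negligible pair, $a\notin Y_{md}$ for some $m\ge1$.*

Enumerate the negligible pairs. Suppose that $f(W_i)$ is not good, and consider the $i$th pair. By Lemma 2.1, $f(W_i\cap Y_{md})$ is good for some $m\geq 1$. Put $W_{i+1}=W_i\setminus Y_{md}$. Then $f(W_{i+1})$ is not good. In particular, all $W_i$ are infinite. By saturation we can choose $a\in\bigcap_iW_i$ outside all finite basic sets.

*Step 2: some finite iterate of the successor of $a$ lies on an infinite run.*

Let $S$ be the lexicographic successor function of $X$. All the points $a_n=S^n(a)$ exist, because the set on which $S^n$ is undefined is finite and basic. Let $i$ be the first coordinate in which $(a_n)$ is not eventually constant. From some point on, the first $i-1$ coordinates form a fixed tuple $u$, and the $i$th coordinate runs through values $x_0<x_1<\cdots$, possibly with repetitions.

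Let $X^*$ be the projection of $X$ to the first $i$ coordinates, with fibres $T_{u'}\subseteq D$ over the first $i-1$ coordinates. Let $\sigma:X^*\to X$ select the least preimage. The $x_j$ are consecutive elements of $T_u$. For $j\ge1$, the point $\sigma(u,x_j)$ is one of the $a_n$.

Apply Lemma 4.4 to $T_u$ and $(x_j)$, obtaining $c,e,d,q,r,j$. Fix $n$ with $a_n=\sigma(u,x_j)$. Perform the construction of that lemma in every $T_{u'}$, using these same $c,e,q,r$, and partition each fibre of $\chi$ into $d$-runs. We get a basic family of pairwise disjoint sets
$$b+I_b\subseteq X^*\qquad(b\in B),$$
where translation acts on the last coordinate and each $I_b$ is a progression with step $d$. The point $(u,x_j)$ belongs to an infinite member of this family.

All the $I_b$ are initial segments of one $A$-definable progression $P$. Indeed, the sets $T_{u'}$ are instances of a formula $t\in D\wedge\varphi(t,y)$. Every instance is definably well-ordered, and the construction uses no further parameters. So we may take for $P$ the union of the progressions obtained from all values of $y$.

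*Step 3: a contradiction.*

Let $E_s$ be the union of those $b+I_b$ for which $I_b$ has an element $\ge s$. Suppose that $s\gg d$ and $E_s\neq\emptyset$. Choose $s_0\in P$ with $d\ll s_0\le s$. Then $E_s$ is in definable bijection with
$$\{(b,t):t\in I_b,\ I_b\text{ has an element}\ge s\},$$
a set of the form considered in Lemma 5.1. This set injects definably into $X$. So every $D$-internal set below it in $\prec$ is below $X$, and is tame by minimality. Hence $E_s$ is tame.

Put $Y_s=\{x\in X:S^n(x)\in\sigma(E_s)\}$. Since $S^n$ is injective, $(Y_s)$ and $d$ form a negligible pair. But $a\in Y_{md}$ for every $m\geq 1$, contrary to Step 1. ∎

*Proof of Theorem A.* By Proposition 5.2, enumerable sets are good. By the remark after Lemma 2.1, the decomposition descends to any model over which $X$ and $D$ are defined. Conversely, a finite union of progressions is definably well-ordered, so finite unions of generalized progressions are enumerable. The other assertions are Lemmas 3.3 and 3.4. ∎

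## 6. Consequences

### Commensurability

**Lemma 6.1.** *Let $d\asymp e$ be steps of infinite progressions. There are positive integers $k,l$ such that $|ke-ld|\ll d$ and $|ke-ld|$ is either zero or the step of an infinite progression.*

*Proof.* Let $P,Q$ be infinite progressions with steps $d,e$. Put $f(t)=t-\max P_{\le t}$ where this is defined, and $f(t)=0$ elsewhere. Then $f(ne)\in[0,d)\cap(ne+\mathbb Zd)$.

By Lemma 4.3, for some $k$ the sequence $(f(nke))_n$ eventually has a constant increment, of the form $ke-ld$. Since the sequence stays in $[0,d)$, we have $|ke-ld|\ll d$, and so $l>0$. As in Lemma 5.1, this increment is the slope of a linear map on an infinite initial segment of $Q^{(k)}$. Now apply (P3). ∎

If $\mathcal R$ is Archimedean, there is at most one scale by Lemma 3.3, so all steps are commensurable. Theorem A then writes each definable discrete set, and each definable image of it, as a finite union of sets $c+\mathbb Nv_1+\dots+\mathbb Nv_k$, with all coordinates of the $v_i$ in one cyclic group. For subsets of $R$, injectivity forces $k\le1$. This recovers the theorem of [DG1] quoted in the introduction.

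### Proof of Theorem B

All progressions and linear maps in this proof are definable over the given model. Let $\mathcal R_{\rm ap}$ be the expansion of $(R,+,<)$ by these progressions. By Theorem A, it suffices to show that every linear $\lambda:P\to R$ is definable in $\mathcal R_{\rm ap}$.

Take a counterexample with $P$ minimal for $\prec$. Then $P$ is infinite. Let $d$ be its step and $v\ne0$ the slope of $\lambda$. If $|v|\asymp d$, Lemma 6.1 lets us replace $\lambda$ by a counterexample $k\lambda\pm l\cdot\mathrm{id}$ with slope $\ll d$. We may also change the sign of $\lambda$, or pass to its inverse, whose domain is in definable bijection with $P$. So we may assume that $d\ll v$.

Put $P_0=P_{<v}$. For $t\in P_0$,
$$y=\lambda(t)\iff y\in\lambda(P_0)\ \text{ and }\ y+t\in(\lambda+\mathrm{id})(P_0).$$
Indeed, if $\lambda(s)+t=\lambda(s')+s'$ with $s,s'\in P_0$, then $|\lambda(s)-\lambda(s')|<v$, so $s=s'=t$. Both sets on the right are progressions. Hence $\lambda|_{P_0}$ is definable in $\mathcal R_{\rm ap}$.

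Let $H$ consist of the elements $\min\{t\in P:t\ge y\}$, for those $y\in\lambda(P)$ for which this set is nonempty. Distinct elements of $H$ are at distance greater than $v-d$, and $P\subseteq H+P_0$. The finite-to-one map $(h,t)\mapsto|h-t|$ on $H\times P_0$ shows that $H\prec P$.

By Theorem A, the graph of $\lambda|_H$ is a finite union of generalized progressions. Each factor in their parametrizations injects definably into $H$, and hence is $\prec P$. By minimality, $\lambda|_H$ is definable in $\mathcal R_{\rm ap}$. The identity $\lambda(h+t)=\lambda(h)+\lambda(t)$ now defines all of $\lambda$ there, a contradiction. ∎

### Dp-rank

Write $\operatorname{dp}(X)\in\mathbb N\cup\{\infty\}$ for the supremum of the finite depths of ict-patterns in $X$. The set $X$ is *strongly dependent* if it has no ict-pattern of infinite depth. We use the following standard facts, valid in any theory [A; KOU; S, Chapter 4].

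* Burden is at most dp-rank.
* Dp-rank does not increase under definable subsets or images. It takes finite unions to maxima and is subadditive on products.
* Strong dependence is preserved by these four operations.
* The rows of an ict-pattern may be taken mutually indiscernible over any given small set.

For an infinite progression $P$, let $s(P)\in\mathbb N\cup\{\infty\}$ count the Archimedean classes of steps of infinite progressions contained in $P$.

**Proposition 6.2.** *Every infinite progression $P$ is strongly dependent and satisfies $\operatorname{dp}(P)\le s(P)$.*

*Proof.* We use induction on $\prec$. Let $P$ be $A$-definable with step $d$. Call an infinite $A$-definable progression $Q\subseteq P$ *coarse* if its step is $\gg d$. A *short set* is $\{0\}$ or a set
$$J=\{x\in R:|x|\le kt\text{ for some }t\in Q\},$$
with $Q$ coarse and $k\ge1$ an integer. Short sets are convex and $A$-definable.

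*Claim 1. If $c\in P$ and $J$ is short, then $P\cap(c+J)$ is strongly dependent and has dp-rank at most $s(P)$.*

We may assume that $J$ is given by $Q$ and $k$ as above. Let $e$ be the step of $Q$. The map $(t,r)\mapsto|t-r|$ on $Q\times P_{<e}$ shows that both factors are $\prec P$. Their scales are disjoint, so $s(Q)+s(P_{<e})\le s(P)$.

By (P2), for $x\in P\cap(c+J)$ we can write $|x-c|=jL+t+r$ with $0\le j\le k$, $t\in Q$ and $r\in P_{<e}$. Here $L=\max Q$ if this exists, and $L=0$ otherwise. The claim follows from the induction hypothesis and subadditivity.

*Claim 2. For definable $W\subseteq P$ there is $q$ such that*
$$Z=\{t\in P:t+qd\in P\text{ and exactly one of }t,\ t+qd\text{ lies in }W\}$$
*is covered by finitely many sets $c_l+J_l$, with $c_l\in P$ and $J_l$ short.*

By Lemma 4.2(b), we can choose $q$ so that $Z$ meets each coset of $\mathbb Zd$ in a finite set. By Proposition 5.2 with $D=P$, the set $Z$ is a finite union of generalized progressions $c+\sum\lambda_i(P_i)$ with the $P_i$ admissible. Each $|\lambda_i|(P_i)$ is contained in $P$ by (P2). Its step is $\gg d$ by the choice of $q$.

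Let $\widetilde P_i$ be an $A$-definable progression extending $P_i$. Vary the parameters in the formula for $\lambda_i$, keeping only those instances that are linear maps of the same slope on initial segments of $\widetilde P_i$. By (P3) and Lemma 3.3, their union is an $A$-definable linear extension of $\lambda_i$.

So $|\lambda_i|(P_i)$ is an initial segment of an $A$-definable progression. The largest initial segment of that progression contained in $P$ is coarse. Among these finitely many coarse progressions, one with largest convex hull gives a short set containing $\sum\lambda_i(P_i)$. This proves Claim 2.

Now take an ict-pattern in $P$ of depth $\kappa$, where $2\le\kappa\le\omega$. Let its rows $(b_{j,i})_{i\in\mathbb Z}$ be mutually indiscernible over $A$. Choose $x\in P$ such that $\varphi_j(x,b_{j,i})$ holds exactly when $i=0$.

Apply Claim 2 to $\varphi_j(P,b_{j,0})$, and choose the tuple of centres lexicographically least. We get $q_j$, short sets $J_{j,l}$, and $A$-definable functions $c_{j,l}(b)$. By indiscernibility, these data work for every $b$ in row $j$.

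*Case 1: for some $j,l$, the point $x$ lies in $c_{j,l}(b_{j,i})+J_{j,l}$ for two values of $i$.* Write $J=J_{j,l}$. By indiscernibility, any two centres $c_{j,l}(b_{j,i})$ differ by an element of $J+J$. Automorphisms shifting the rows carry $x$ to realizations of all the paths. All these realizations lie in $c_{j,l}(b_{j,0})+J+J+J$. By Claim 1, $\kappa$ is finite and at most $s(P)$.

*Case 2: otherwise.* We claim that for each $j$ there is an $A$-definable family $U_j(b)$ of initial segments of $R$ such that $x\in U_j(b_{j,i})$ for some but not all $i$.

If not, the position of $x$ below, inside or above each $c_{j,l}(b_{j,i})+J_{j,l}$ is independent of $i$, and it is never inside. Let $G(b)$ be the convex subset of $P$ specified by these positions. By Claim 2 and induction along $P$, the truth value of $\varphi_j(t,b_{j,i})$ is constant on each residue class modulo $q_jd$ within $G(b_{j,i})$. Let $E$ be the residue class of $x$, which is $A$-definable. The formula
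$$\exists t\in G(b)\cap E\ \ \varphi_j(t,b)$$
then distinguishes $b_{j,0}$ from $b_{j,1}$. This contradiction proves the claim.

It follows that $U_0(b_{0,i})\subsetneq U_1(b_{1,i'})$ for some $i,i'$, while the reverse strict inclusion holds for other indices. This contradicts mutual indiscernibility, so Case 2 cannot occur. Since $s(P)\ge1$, the proposition follows. ∎

*Proof of Theorem C.* Strong dependence follows from Theorem A and Proposition 6.2. The coordinates of a $k$-dimensional generalized progression give an inp-pattern of depth $k$. So (3) implies (2), which implies (1).

Suppose that a progression $P$ contains infinite progressions $Q_1,\dots,Q_m$ with steps $e_1\ll\dots\ll e_m$. By saturation we can shorten them, keeping them infinite, so that
$$2\max Q_i<e_{i+1}\quad(i<m),\qquad 2\max Q_m\in P.$$
Addition is then an injective affine map $\prod Q_i\to P$. In particular, $\operatorname{dp}(P)=s(P)$.

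If (1) holds, one of the generalized progressions making up $X$ has factors $P_i$ with $\sum s(P_i)\ge k$. Applying the preceding construction in these factors gives (3). ∎

*Proof of Corollary D.* The set $R_{\ge0}$ is a progression containing every progression, and every definable set is internal to it. Theorems B and C, together with $\operatorname{dp}(P)=s(P)$, give all but the last assertion.

By (P2), $R$ is a $\mathbb Z$-group. If $\mathcal R$ is inp-minimal, there is just one scale. Every infinite progression then has a standard integer step $k$. It is therefore either $kR_{\ge0}$ or an initial segment of $kR_{\ge0}$ with a maximum. These sets are definable in $(R,+,<)$, so Theorem B finishes the proof. ∎

## 7. Examples

**A counterexample on gaps.** Dolich and Goodrick [DG2, Question 1.2] conjectured that, in a definably complete ordered group of finite dp-rank, the gaps of a definable discrete set meet only finitely many Archimedean classes.

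Let $\mathbb Z^*$ be a saturated elementary extension of the ring $\mathbb Z$, and let $N\in\mathbb Z^*$ be positive and infinite. Put $\mathcal R=(\mathbb Z^*,+,<,\lambda)$, where $\lambda(t)=Nt$ is defined for $0\le t<N$. This structure is definably complete, since it is definable in the ring $\mathbb Z^*$.

Identify $Nq+r$ with $(q,r)\in\mathbb Z^*\times[0,N)$. The order becomes lexicographic, addition becomes addition with carry, and $\lambda(0,t)=(t,0)$. So $\mathcal R$ is isomorphic to a structure definable on pairs in the dp-minimal group $(\mathbb Z^*,+,<)$. Its dp-rank is therefore at most $2$.

The set
$$\{Nt:0\le t<N\}\cup\{Nt+t:0\le t<N\}$$
has every $t$ with $0<t<N$ as a gap. The gaps $\lfloor N^{1/k}\rfloor$, for $k\ge2$, lie in distinct Archimedean classes. This disproves the conjecture.

**Higher-dimensional progressions are needed even for subsets of $R$.** In the same structure, Corollary D shows that the only scales are those of $1$ and $N$. The set $\{Nt+s:0\le t<N,\ 0\le2s<N\}$ consists of infinitely many infinite blocks, one for each $t$. A one-dimensional generalized progression inside it either stays in one block or meets each block in a finite set. Finitely many of these, together with finitely many points, cannot cover it.

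**Discreteness alone does not suffice.** The tame-pair reduct of [DG1, §3.3] has dp-rank $2$. It defines an infinite discrete set whose induced structure is densely ordered and o-minimal. That set contains no infinite generalized progression. So the last assertion of Theorem A fails for arbitrary strong ordered groups.
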